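# Every binary word is within $O(n^{18/37})$ deletions of a shuffle square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every binary word of length $n$ contains two disjoint identical subsequences that together cover all but $O(n^{18/37})$ letters. The best previous bound, due to Axenovich, Person and Puzynina, was $n/(\log n)^{1/3-o(1)}$. Since $18/37<1/2$, our result disproves the conjecture, implicit in work of Basu and Ruciński and stated by Grytczuk, Pawlik and Ruciński, that some words force $\Omega(\sqrt n)$ uncovered letters.

## 1. Introduction

*Twins* in a word are two disjoint sets of positions that spell the same word. A word is a *shuffle square* if it has twins covering every position. Let $g(s)$ be the least number of letters whose deletion turns $s$ into a shuffle square. Let $g(n)$ be the maximum of $g(s)$ over $s\in\{0,1\}^n$.

**Previous results.** Axenovich, Person and Puzynina [1] proved $g(n)=o(n)$ using a regularity lemma for words. Their sharpest bound, given in their concluding remarks, is
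$$g(n)=O\!\left(n\left(\frac{(\log\log n)^2}{\log n}\right)^{1/3}\right).$$
To my knowledge, no bound of the form $n^{1-c}$ was known. They also proved $g(n)=\Omega(\log n)$, which Bukh improved to $\Omega(n^{1/3})$ (see [2, 3]). Grytczuk, Pawlik and Ruciński [3] suggest that the true order is $\sqrt n$. They state the following conjecture, which is implicit in Basu and Ruciński [2].

**Conjecture** ([3, Conjecture 1]). There is $c>0$ such that $g(n)\ge c\sqrt n$ for all $n$.

We give a power-saving upper bound that is strong enough to refute it.

**Theorem.** $g(n)=O(n^{18/37})$. In particular, the conjecture is false.

The exponent is not optimized. The exact order of $g(n)$, now between $n^{1/3}$ and $n^{18/37}$, remains open.

**Method.** He and Post [5] proved that almost every binary word with even letter counts is a shuffle square. They study the set of all *buffers* of a prefix, where a buffer is the part of one twin that the other has not yet matched. We adapt their approach to arbitrary words, using four of its ingredients:

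- the greedy evolution of a buffer, introduced in [4];
- a "boost", which matches additional ones inside a run of zeros;
- an averaging argument showing that improvements on the greedy evolution are rare;
- a meeting between a forward and a backward construction.

In place of randomness we use the fact that, in suitable coordinates, the greedy evolution is injective. We follow whole monotone curves of cheap buffers, and injectivity keeps the area they enclose from shrinking. This viewpoint is borrowed from area-preserving twist maps. It gives $g(n)=O(\sqrt n)$ in Section 3.

Section 4 passes $\sqrt n$ by a dichotomy. Either the enclosed area grows, which makes further progress cheaper, or boosts let us discard all the cost accumulated so far. The proof is self-contained.

## 2. Costs, cells and chains

Let $S$ be an infinite binary word that begins with $0101$ and contains both letters infinitely often. "Zero $a$" means the $a$-th zero of $S$, and "one $b$" means the $b$-th one.

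Let $x(t)$ and $y(t)$ count the zeros and ones in the first $t$ positions, and let $\Gamma=\{(x(t),y(t)):t\ge0\}$. We call $t$ the *time* of the point $(x(t),y(t))$. Let $x_b$ be the number of zeros before one $b$, and let $y_a$ be the number of ones before zero $a$. Thus $(a,y)\in\Gamma$ exactly when $y_a\le y\le y_{a+1}$.

### 2.1 Two ways to extend twins

Let $R(X,Y)$ be the set of positions of the first $X$ zeros and the first $Y$ ones. Twins $(A,B)$ are *admissible* for $(X,Y)$ if
$$B\subseteq R(X,Y)\quad\text{and}\quad [1,\max A]\subseteq R(X,Y).$$
Empty twins are admissible. Let $V(X,Y)$ be the minimum of $X+Y-2|A|$ over admissible twins. Clearly
$$V(X+p,Y+q)\le V(X,Y)+p+q\qquad(p,q\ge0).\tag{1}$$
The next two lemmas also hold with the letters exchanged.

**Lemma 1 (greedy step).** If $(X,y)\in\Gamma$ and $y\ge Y$, then $V(X,2y-Y)\le V(X,Y)$.

*Proof.* Take optimal twins $(A,B)$ for $(X,Y)$, and let $t$ be the time of $(X,y)$. Add ones $Y+1,\dots,y$ to $A$. They come after $\max A$ by admissibility. Add ones $y+1,\dots,2y-Y$ to $B$. They come after $t$, whereas $B\subseteq[1,t]$. The new $A$ lies in $[1,t]$, so the new twins are admissible for $(X,2y-Y)$. ∎

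**Lemma 2 (boost).** Let $d,\lambda,J$ be positive integers with $d\ge4\lambda^2J$, and let $0\le e\le J$. Suppose that
$$(M,Y+e)\in\Gamma,\qquad M-X\ge d,\qquad X'-M\ge d,\qquad |X+X'-2M|\le1.$$
Suppose also that at most $d/10$ of the zeros numbered in $(M-d,M]\cup(X'-d,X']$ lie in runs longer than $\lambda$. Then every $(X',y)\in\Gamma$ satisfies $y\ge Y+2e$ and
$$V(X',\,2y-Y-2e)\le V(X,Y)+3\lambda.$$

*Proof.* Put $q=X'-M$. Let $\varphi(a)$ be the number of the last zero in the run containing zero $a$. For at least $d-\lambda-d/10\ge d/2$ values $a\in(M-d,M-\lambda]$, both zero $a$ and zero $a+q$ lie in runs of length at most $\lambda$. For these values,
$$X<\varphi(a)<M<\varphi(a+q)<X',\qquad |\varphi(a+q)-\varphi(a)-q|<\lambda.$$
Each value of $\varphi(a)$ arises at most $\lambda$ times. By pigeonhole, there is $q'$ with $|q'-q|<\lambda$ for which at least $d/(4\lambda^2)\ge e$ numbers $k$ have the following property: $X<k<M<k+q'<X'$, and zeros $k$ and $k+q'$ are each immediately followed by a one. Fix $e$ such numbers $k$. They belong to
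$$Z=\{a: X<a\le M<a+q'\le X'\},\qquad\text{where } |Z|\ge q-\lambda.$$

Take optimal twins $(A,B)$ for $(X,Y)$. Let $\beta$ be the position of zero $X+1$, so $A$ lies before $\beta$. Let $t'$ and $t''$ be the times of $(M,Y+e)$ and $(X',y)$.

Add to $A$ the zeros numbered in $Z$, and the one immediately following each chosen zero $k$. Some of these $e$ ones may belong to $B$. However, the part of $B$ after $\beta$ consists of at most $Y-y(\beta)$ ones, while $(\beta,t']$ contains $Y+e-y(\beta)$ ones. So we can move this part of $B$ within $(\beta,t']$ to avoid $A$, without changing the word it spells.

Now add to $B$ the zeros numbered in $Z+q'$, and the one immediately following each chosen zero $k+q'$. These letters lie in $(t',t'']$, and they spell the word just added to $A$.

Exactly $y-Y-2e$ ones of $(t',t'']$ remain unused, so this number is nonnegative. Add these ones to $A$, and add the first $y-Y-2e$ ones after $t''$ to $B$. The resulting twins are admissible for $(X',2y-Y-2e)$. The number of uncovered letters has increased by $X'-X-2|Z|\le2\lambda+1$. ∎

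### 2.2 Cells

A *cell* is a pair $z=(u,v)$ of positions with $u<v$ and $S_u\ne S_v$. It *begins* at $u$, *ends* at $v$, and has *type* $S_u$. Its *length* is $v-u+1$. Its *size* $|z|$ is the number of occurrences of $S_u$ in $[u,v]$. Informally, these occurrences form the buffer at time $v$.

We also write $[a,b]$ for the cell consisting of zero $a$ and one $b$. We call $a$ its *column* and $b$ its *row*. This cell has type 1 exactly when $a>x_b$, or equivalently $b\le y_a$.

Let $v^+$ be the next position after $v$ carrying the letter $S_v$. To *extend* $(u,v)$ is to replace it by $(u,v^+)$. A cell $(u',v')$ is *inside* $(u,v)$ if it has the same type, $u'\ge u$ and $v'\le v$.

For $z=(u,v)$, let $f(u,v)$ be the position of the $|z|$-th occurrence of $S_u$ after $v$. Define $Tz=(v,f(u,v))$. In coordinates,
$$T[a,b]=\begin{cases}[a,\ 2y_a+1-b]&\text{for type 1},\\ [2x_b+1-a,\ b]&\text{for type 0}.\end{cases}$$
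The map $T$ is injective and changes the type. Within each type, $f$ is nonincreasing in $u$ and nondecreasing in $v$.

The *cost* $c[a,b]$ is the minimum of $V$ over the four *corners* $\{a-1,a\}\times\{b-1,b\}$. By (1), $V(a,b)\le c[a,b]+2$, and increasing a coordinate by one increases the cost by at most one. Since $(a-1,y_a)$ and $(a,y_a)$ both lie on $\Gamma$, Lemma 1 and its symmetric version give
$$c(Tz)\le c(z).\tag{2}$$

The *fan* of $z=(u,v)$ consists of the cells $(v,p)$ with $f(u,v)\le p\le f(u,v^+)$. Let $c^*(z)$ be the largest cost in the fan.

If $z=[a,b]$ has type 1, its fan consists of the cells $[a,b']$ with $2y_a+1-b\le b'\le2y_{a+1}+1-b$. Hence
$$\text{each cell in this fan has a corner }(a,2y-b)\text{ with }(a,y)\in\Gamma.\tag{3}$$
Lemma 1 and symmetry now give, for both types,
$$c^*(z)\le c(z)+2.\tag{4}$$

### 2.3 Chains

A *chain* is a sequence of cells of one type in which each step goes from $(u,v)$ to some $(u',v')$ with $u'\ge u$ and $v'\in\{v,v^+\}$. Write $z\to_C z'$ if there is a chain from $z$ to $z'$ in which every cell has cost at most $C$. This relation is transitive.

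**Lemma 3.** Consider a chain from $z$ to $z'$. Let $w$ be a cell inside $z'$ that ends no earlier than $z$ does.

1. If $c\le C$ on the chain and $c(w)\le C$, then $z\to_C w$.
2. If $c^*\le C$ on the chain, then $Tw$ is inside a cell $z''$ with $Tz\to_C z''$.

*Proof.* Some cell of the chain has the same end as $w$, and $w$ is inside that cell. Truncating the chain there and appending $w$ proves part 1. Also, $Tw$ is inside the image of that cell under $T$. So for part 2 we may assume $w=z'$.

We use induction along the chain. The first cell is handled because $Tz$ lies in the fan of $z$. Consider a step from $(u,v)$ to $(u',v')$, and suppose that $Tz\to_C(p,q)$ with $p\le v$ and $q\ge f(u,v)$. If $q<f(u,v^+)$, append the cells
$$(v,q^+),\ \dots,\ (v,f(u,v^+)),$$
which lie in the fan of $(u,v)$. In either case we have reached a cell that begins at or before $v\le v'$ and ends at or after $f(u,v^+)\ge f(u',v')$. ∎

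Put $z_0=(1,2)$ and $z_j=T^jz_0=(u_j,u_{j+1})$. This is our version of the greedy thread. The point $(0,0)$ is a corner of $z_0$, so (2) gives
$$c(z_j)=0\quad\text{for all }j.$$

**Lemma 4 (meeting).** Let $n>8$. Suppose that, for every $S$, we have $z_0\to_C z$ for some cell $z$ ending after position $n$. Then $g(n-8)\le2C+12$.

*Proof.* Let $s$ have length $n$, begin and end with $0101$, and contain $n_0$ zeros and $n_1$ ones. Extend $s$ to an infinite word $S$. The given chain has type 0 and visits every row $1,\dots,n_1$. It therefore yields a nondecreasing map
$$p:\{0,\dots,n_1\}\to\{0,\dots,n_0\}$$
with $p(0)=0$ and $V(p(Y),Y)\le C+2$ for all $Y$.

Apply the same argument to $s$ reversed and with its letters exchanged. This yields a nondecreasing map $q:\{0,\dots,n_0\}\to\{0,\dots,n_1\}$ with the following property. For each $X$, the set $[1,n]\setminus R(X,q(X))$ contains twins $(A^*,B^*)$ covering all but $C+2$ of its elements, and it contains $[\min B^*,n]$.

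The nondecreasing map $q\circ p$ has a fixed point $Y$. Put $X=p(Y)$. Take optimal twins $(A,B)$ for $(X,Y)$, and take $(A^*,B^*)$ as above. Then $A$ precedes $A^*$ and $B$ precedes $B^*$. So $A\cup A^*$ and $B\cup B^*$ are twins, and $g(s)\le2C+4$.

Given any word of length $n-8$, add $0101$ at both ends and apply this bound. Then discard the at most eight matched pairs that use an added letter. ∎

## 3. Bands and the square-root bound

Fix a positive integer $D$. Call $i$ a *checkpoint* if $z_i\to_{6D}z_{i+2}$. Since $z_2=(3,4)$, the index $0$ is a checkpoint.

Fix a checkpoint $i$ and put $t_0=u_{i+2}$. For $k\ge0$, the *band* $\mathcal B_k$ is the set of cells lying inside some cell $z$ with
$$z_i\to_{6D+2k}z\quad\text{or}\quad z_{i+1}\to_{6D+2k}z.$$
The bands increase with $k$, and each is closed under passing to inside cells. They have two further properties.

- **(B1)** Extending a cell of $\mathcal B_k$ gives a cell of $\mathcal B_{k+1}$.
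- **(B2)** If $z\in\mathcal B_k$ ends at or after $t_0$, then $Tz\in\mathcal B_{k+1}$.

Property (B1) follows from (1). Property (B2) follows from (4), Lemma 3(2), and $z_i\to_{6D}z_{i+2}$.

A cell $(u,v)$ *straddles* $t$ if $u\le t<v$. Let $N_k(t)$ count the cells of $\mathcal B_k$ that straddle $t$.

If $z$ straddles $t$ and $t'\ge t$, exactly one iterate $T^hz$ straddles $t'$. Call it the *continuation* of $z$ to $t'$. Since $T$ is injective, distinct cells straddling $t$ have distinct continuations.

**Lemma 5 (survival).** Let $t\ge t_0$. Let $F\subseteq\mathcal B_k$ be a finite set of at least $L^2$ cells straddling $t$, where $L\ge1$. For every integer $m\ge0$, their continuations to any time in $[t,t+2mL]$ lie in $\mathcal B_{k+4m}$.

*Proof.* Let $t'$ be the largest end of a cell of $F$, attained by $w$. Every cell of the same type as $w$ with both positions in $(t,t']$ is inside $w$, and so belongs to $\mathcal B_k$.

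Let $z\in F$, and suppose $T^hz$ begins at or before $t'$. We claim that $T^hz\in\mathcal B_{k+2}$. For $h\le2$ this follows from (B2). For $h\ge3$, the cells $T^{h-2}z$ and $T^{h-1}z$ lie in $(t,t']$ and have opposite types. One of them belongs to $\mathcal B_k$, and (B2) again applies.

Repeat this argument with the continuations to $t'$, and let $t''$ be their largest end. All continuations up to time $t''$ then lie in $\mathcal B_{k+4}$. Each continuation to $t'$ begins in $(t,t']$ and ends in $(t',t'']$. Therefore
$$L^2\le(t'-t)(t''-t'),$$
which gives $t''\ge t+2L$. Now iterate. ∎

Put $t_*=t_0+2D$.

**Lemma 6.** There is a finite set $F_*\subseteq\mathcal B_{2D}$ of at least $D^2$ cells straddling $t_*$, one of which is a greedy cell $z_j$.

*Proof.* By symmetry, assume that $(t_0,t_*]$ contains at least $D$ zeros, and hence at most $D$ ones. One of $z_{i+1},z_{i+2}\in\mathcal B_0$ has type 0. It begins at or before $t_0$ and ends at or after $t_0$. After $2D$ extensions it spans at least $D$ ones beyond $t_*$. Thus at least $D^2$ cells inside it straddle $t_*$.

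The greedy cell straddling $t_*$ is $z_{i+2+h}$ for some $h\le2D$. It lies in $\mathcal B_{2D}$ by (B2). ∎

Take $i=0$ and $D=\lceil\sqrt n\rceil$, and apply Lemma 5 to $F_*$ with $m=L=D$. Together with (B2), this shows that $\mathcal B_{6D+1}$ contains cells of both types ending after $n$. Lemma 4 then gives $g(n)=O(\sqrt n)$.

## 4. Passing the square root

From now on, set
$$K=\lceil n^{1/37}\rceil,\qquad D=\Lambda K^{18},\qquad W=K^2D,$$
where $\Lambda$ is a sufficiently large absolute integer. Then $KD^2\ge n$. In this section, implicit constants are absolute and independent of $\Lambda$.

**Proposition 7.** Let $i$ be a checkpoint, and suppose that
$$N_k(t)<K^2D^2\qquad\text{for all }k\le18D\text{ and }t\ge t_0.\tag{5}$$
Then there is a checkpoint $i'>i$ with $z_{i'},z_{i'+1}\in\mathcal B_{10D}$.

The proof occupies this section. Steps 1–3 show that, on average, runs are short and (2) is nearly an equality. Step 4 selects a typical place, and Step 5 builds the new checkpoint there.

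Put
$$t_1=t_*+4D^2,\qquad H=(t_*+D^2,\ t_*+3D^2].$$
By Lemma 5, the continuations of $F_*$ to all times in $[t_*,t_1]$ lie in $\mathcal B_{10D}$. In particular, so does every greedy cell straddling such a time.

### Step 1. Cells in the bands are short

**Lemma 8.** Let $z=(u,v)\in\mathcal B_{15D}$. If $v>t_0$, then $|z|\le W$. If $u\ge t_0$, then $z$ has length at most $3W$.

*Proof.* After $D$ extensions of $z$, at least $D|z|$ inside cells straddle $v-1$. So (5) gives the first claim.

For the second, suppose that $z$ has type 0 and spans $m$ ones. Let $t$ be the position of the $\lceil m/2\rceil$-th of them. If $[u,t]$ contains at least $D$ zeros, then at least $Dm/2$ cells inside $z$ straddle $t-1$.

Otherwise, let $v_1$ be the position of the first one after $u$, and extend $T(u,v_1)$ a total of $2D$ times. The result lies in $\mathcal B_{18D}$, begins at $v_1$, and spans at least $D$ zeros after $t$. At least $Dm/2$ cells inside it straddle $t$.

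In both cases, (5) gives $m\le2W$. ∎

It follows that every interval of $9W$ positions in $[t_*,t_1]$ contains two consecutive greedy cells together with their $D$-fold extensions. Such an interval therefore contains each letter at least $D$ times. For large $\Lambda$, this has two consequences:

- each letter occurs at least $3W$ times before $H$;
- every run meeting $H$ lies in $[t_*+D^2/2,\ t_1-D^2/2]$.

### Step 2. Runs are short on average

Let $\operatorname{run}(p)$ be the length of the run containing position $p$.

**Lemma 9.** $\sum_{p\in H}\operatorname{run}(p)=O(K^4D^2)$.

*Proof.* Let $\operatorname{in}_k(v)$ and $\operatorname{out}_k(v)$ count the cells of $\mathcal B_k$ that end and begin at $v$, respectively. For $v>t_0$, define the *slack*
$$\varepsilon_k(v)=\operatorname{out}_{k+1}(v)-\operatorname{in}_k(v).$$
It is nonnegative, by (B2) and the injectivity of $T$. We have
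$$\sum_{t_0<v\le t_1}\varepsilon_k(v)=N_{k+1}(t_1)-N_{k+1}(t_0)+\sum_{t_0<v\le t_1}\bigl(\operatorname{in}_{k+1}(v)-\operatorname{in}_k(v)\bigr).$$
Lemma 8 gives $\operatorname{in}_{11D+1}(v)\le W$. Summing over $k$ and using (5), we obtain
$$\sum_{k=10D}^{11D}\ \sum_{t_0<v\le t_1}\varepsilon_k(v)\le(D+1)K^2D^2+W(t_1-t_0)\le8K^2D^3.\tag{6}$$

We show that long runs produce slack. Consider a run meeting $H$ that consists of zeros $a+1,\dots,a+\ell$, where $\ell\ge64K^2$. Let $v$ be its first position.

Some cell of $\mathcal B_{10D+1}$ begins at $v$. Indeed, if $z_j$ straddles $v$, take $(v,u_{j+1})$ or $T(u_j,v)$, according to the type of $z_j$. This cell has size at least $\ell$, so $\ell\le W$.

For $10D<k\le11D$, let $b_k$ be the largest row with $[a+1,b_k]\in\mathcal B_k$. These cells have type 0, and the $b_k$ are strictly increasing by (B1). Put
$$h=\lfloor\ell/(64K^2)\rfloor\le D/64.$$
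The cells $[a+1,b_k+2h]$ lie in $\mathcal B_{12D}$. By Lemma 8, they end before $t_1$, and $a\le x_{b_k}\le x_{b_k+2h}\le a+W$. Each integer lies in at most $2h$ of the intervals $[b_k,b_k+2h)$, so
$$\sum_k(x_{b_k+2h}-x_{b_k})\le2hW\le\ell D/32.$$
Hence at least $3D/4$ values of $k$ satisfy
$$x_{b_k+2h}-x_{b_k}\le\ell/8.\tag{7}$$
For each such $k$, we charge at least $h\ell/4$ to the slack in (6). Put $m=a+\lceil\ell/2\rceil$.

*Case 1: $[m,b_k+h]\in\mathcal B_k$.* Let $v'$ be the position of any of the zeros $m,\dots,a+\ell$. Closure under passing to inside cells, together with $\varepsilon_{k-1}(v)\ge0$, gives
$$\operatorname{out}_k(v')\ge\operatorname{out}_k(v)+h\ge\operatorname{in}_{k-1}(v)+h\ge\operatorname{in}_{k-1}(v')+h.$$
Charge $h$ to each of these at least $\ell/2$ terms $\varepsilon_{k-1}(v')$. Different runs charge different terms in this case.

*Case 2: $[m,b_k+h]\notin\mathcal B_k$.* Let $v'$ be the position of one $b$, where $b_k+h<b\le b_k+2h$. Then $\operatorname{in}_k(v')\le x_b-m$. On the other hand,
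$$T[a+1,b_k]=[2x_{b_k}-a,\ b_k]\in\mathcal B_{k+1},$$
so $\operatorname{out}_{k+1}(v')\ge2x_{b_k}-a-x_b$. By (7),
$$\varepsilon_k(v')\ge(m-a)-2(x_b-x_{b_k})\ge\ell/4.$$
Charge $\ell/4$ to each of these $h$ terms.

Several runs of zeros, of lengths $\ell_1,\dots,\ell_p$ from left to right, may charge the same term in Case 2. Use the bound on $\operatorname{out}_{k+1}(v')$ from the first run and the bound on $\operatorname{in}_k(v')$ from the last. This gives
$$\varepsilon_k(v')\ge\tfrac12(\ell_1+\dots+\ell_p)-\tfrac14\ell_1,$$
which covers all their charges.

Each run considered thus charges at least $(3D/4)(h\ell/4)=\Omega(D\ell^2/K^2)$. By (6), these runs satisfy $\sum\ell^2=O(K^4D^2)$. The same holds for runs of ones. Runs shorter than $64K^2$ contribute $O(K^2D^2)$ to the sum in the lemma. ∎

### Step 3. Costs rarely drop

Let $\tilde c=\min(c,7D)$. Suppose that a cell $w$ has both positions in $H$, that $T^{-1}w$ exists, and that $Tw\in\mathcal B_{10D}$. Then define
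$$\delta(w)=\tilde c(T^{-1}w)-\tilde c(Tw).$$
For all other cells put $\delta(w)=0$. By (2), $\delta\ge0$.

**Lemma 10.** $\sum_w\delta(w)\le14K^2D^3$.

*Proof.* The orbits of the injective map $T$ partition the cells. Along an orbit, $\tilde c$ is nonincreasing and lies in $[0,7D]$. So each orbit contributes at most $14D$.

An orbit that contributes contains a cell of $\mathcal B_{10D}$ straddling some $t\in H$. Add this cell to the continuations of $F_*$ to $t$, and apply Lemma 5 with $L=D$ and $m=2D$. The cell of the orbit straddling $t_1$ then lies in $\mathcal B_{18D}$. By (5), there are fewer than $K^2D^2$ such orbits. ∎

### Step 4. Choosing a place

Put $d_j=|z_j|$. By the definition of $T$, the length of $z_j$ is $d_{j-1}+d_j$. Call $j$ a *peak* if $I_j=[u_j,u_{j+4}]$ is contained in $H$ and
$$d_{j+1},\,d_{j+2}\le d_j+D.$$

Consider the indices $j$ for which $u_j$ lies in the middle half of $H$. By Lemma 8, their sizes $d_j$ sum to at least $(D^2-6W)/2\ge D^2/3$.

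Starting from such an index, repeatedly advance by one or two indices whenever this increases the size by more than $D$. Sizes are at most $K^2D$, so there are at most $K^2$ moves. Since $(2K^2+4)\cdot3W\le D^2/2$, we remain in $H$ and stop at a peak. Each peak is reached from at most $2K^2+1$ starting indices, none of which has larger size. Hence
$$\sum_{j\text{ a peak}}d_j\ge\frac{D^2}{9K^2}.$$

Let $Q_j=\sum_{p\in I_j}\operatorname{run}(p)$. Let $\Delta_j$ be the sum of $\delta(w)$ over cells with both positions in $I_j$. Each position lies in at most five intervals $I_j$. By Lemmas 9 and 10,
$$\sum_{j\text{ a peak}}(Q_j+\Delta_j/D)=O(K^4D^2).$$
Consequently, for $\lambda=C_1K^6$ with a suitable absolute integer $C_1\ge16$, some peak $j$ satisfies
$$Q_j\le\lambda d/10,\qquad \Delta_j\le\lambda dD/10,\qquad\text{where }d=d_j\le K^2D.\tag{8}$$
Fix this peak. We take $\Lambda$ large enough that $D\ge131\lambda^3$.

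### Step 5. Building the checkpoint

We show that $j+2$ is a checkpoint. This proves the proposition, since $z_{j+2},z_{j+3}\in\mathcal B_{10D}$.

By symmetry, assume that $z_{j+1}=[a,b]$ has type 1. Write $z_{j+3}=[a^*,b^*]$. The formulas for $T$ give
$$a=x_b+d,\qquad b^*=b+2d_{j+1}-1,\qquad a^*=a+2d_{j+2}-1=x_{b^*}+d_{j+2}.$$
The zeros in $I_j$ are those numbered in $(x_b-d,a^*]$. By (8), at most $d/10$ of them lie in runs longer than $\lambda$.

It suffices to prove the following statement.

> $(\star)$ There is a chain from $z_{j+1}$ to a cell $[a^*,r]$ with $r\le b^*$, on which $c^*\le6D$.

Indeed, $z_{j+3}$ is inside the last cell of such a chain. Lemma 3(2), followed by Lemma 3(1), then gives $z_{j+2}\to_{6D}z_{j+4}$.

If $a^*\le a+4D$, repeatedly extending $z_{j+1}$ proves $(\star)$, by (1) and (4). So assume that $a^*>a+4D$. Then $d_{j+2}>2D$. Since $j$ is a peak, it follows that
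$$d>D,\qquad b^*-b\le4d,\qquad D<x_{b^*}-x_b\le3d.\tag{9}$$
Put $J=2\lfloor d/(8\lambda^2)\rfloor$. This is an even integer with
$$d/(8\lambda^2)\le J\le d/(4\lambda^2)\le D.$$

**Jumps.** Call $\alpha-x_r$ the *lag* of $[\alpha,r]$. A *jump of order $e$* is the move
$$[\alpha,r]\longmapsto[\alpha+2(x_{r+e}-x_r),\ r+2e].$$
It changes the lag by $(x_{r+e}-x_r)-(x_{r+2e}-x_{r+e})$.

**Claim.** Let $w=[\alpha,r]$ have lag greater than $d$. Suppose that $\alpha<a^*$, $1\le e\le J$, and $b\le r\le b^*-2e$. Then $T^{-1}w$ exists. Moreover, there is a chain from $w$ that performs the jump of order $e$, cut short if it reaches column $a^*$. Its rows are at most $r+2e$, and its cells after $w$ satisfy
$$c^*\le c(T^{-1}w)+4\lambda.$$

*Proof.* The lag is at most $a^*-x_b\le3W$, and $x_r\ge3W$ by Step 1. So $X=2x_r+1-\alpha$ is positive and $T^{-1}w=[X,r]$.

Let $X'$ run from $\alpha$ to $\min\{a^*,\ \alpha+2(x_{r+e}-x_r)\}$. For each $X'$, put
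$$M=x_r+\lceil(X'-\alpha)/2\rceil\in[x_r,x_{r+e}].$$
Let $e'\in[0,e]$ be the largest integer with $(M,r+e')\in\Gamma$. It exists because $\Gamma$ passes from $(x_r,r)$ to $(x_{r+e},r+e)$, and it is nondecreasing in $X'$.

We have $M-X\ge d$, $X'-M\ge d$ and $|X+X'-2M|\le1$. The zeros numbered in $(M-d,M]\cup(X'-d,X']$ lie in $I_j$. Thus Lemma 2 applies with $Y=r$ and with $e'$ in place of $e$. It shows that $[X',r+2e']$ has type 1. Together with (3), it also gives
$$c^*[X',r+2e']\le V(X,r)+3\lambda\le c(T^{-1}w)+4\lambda.$$
These cells form the required chain. ∎

**A route that preserves the lag.** Call the numbers $x_{r+1}-x_r$, for $b\le r<b^*$, the *gaps*. Nonzero gaps are lengths of distinct runs contained in $I_j$, so their squares sum to at most $Q_j$. By Cauchy–Schwarz and (8), any collection of at most $13K^2J$ gaps has sum at most
$$\sqrt{13K^2JQ_j}\le Kd/\sqrt\lambda\le D/4.\tag{10}$$
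In particular, (9) forces $b^*-b\ge J$.

By averaging, choose $r_0\in[b,b+J)$ so that the cells in $I_j$ with row congruent to $r_0$ modulo $J$ have total $\delta$ at most
$$\Delta_j/J\le\lambda^3D.\tag{11}$$
Put $r_h=r_0+hJ$, and let $m$ be the largest index with $r_m\le b^*$. By (9), $m\le32\lambda^2$. Give each index $0\le h<m$ the weight $\omega_h=x_{r_{h+1}}-x_{r_h}$.

Scan these indices in order. Take a maximal, possibly empty, *group* of consecutive indices of total weight at most $D$. Call the next index a *separator*, and repeat. By (9), there are at most $3d/D\le3K^2$ separators.

In each group, choose the parity class of indices with the larger total weight. Pair each index $h$ of that class with $h+1$, provided $h+1$ is in the group. Call all unpaired indices, including the separators, *single*. A group has at most two single indices, so there are at most $11K^2$ in all. By (10),
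$$(x_{r_0}-x_b)+\sum_{h\text{ single}}\omega_h+(x_{b^*}-x_{r_m})\le D/4.\tag{12}$$

For each integer $\sigma\in(3D,4D]$, define a route $w_0,w_1,\dots$ starting at $w_0=[a+\sigma,r_0]$. Process the indices in order. For a single index, make a jump of order $J/2$. For a pair, make a jump of order $J$. The route visits only rows $r_h$, and it ends in row $r_m$.

We track the lag along the route:

- A single index $h$ decreases the lag by at most $\omega_h$.
- A pair $(h,h+1)$ changes it by $\omega_h-\omega_{h+1}$.
- By the choice of parity, the pairs of a completed group together decrease it by at most the weight of that group's single indices.
- The pairs of a partly completed group together decrease it by at most $D$.

By (12), every cell on the route therefore has lag at least $d+\sigma-3D/2>d+D$. The same estimate, including the last term of (12), shows that the final column exceeds $x_{b^*}+d+D\ge a^*$. So every route passes column $a^*$.

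**The cost of the route.** The $D$ routes are horizontal translates of one another, so they have no cell in common. Their cells with column less than $a^*$ lie in $I_j$. By (11), we can choose $\sigma$ so that these cells on its route have total $\delta$ at most $\lambda^3$.

Begin a chain by extending $z_{j+1}$ a total of $\sigma$ times and then stepping to $w_0$. By (1) and (4), this chain has
$$c^*\le\sigma+J+2\le5D+2.$$

Suppose the chain has reached $w_p$, whose column is less than $a^*$, and that $c^*\le C\le6D$ so far. By Lemma 3(2), $Tw_p$ is inside a cell $z$ with $z_{j+2}\to_{6D}z$. Since $z_{j+2}\in\mathcal B_{10D}$ has cost zero, Lemma 3(1) shows that it is reached from $z_i$ or $z_{i+1}$ at cost $26D$. Hence $Tw_p\in\mathcal B_{10D}$.

The definition of $\delta$ therefore applies to $w_p$. Since $c(Tw_p)\le c^*(w_p)\le C$, we obtain
$$\tilde c(T^{-1}w_p)\le C+\delta(w_p)<7D.$$
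Thus $c(T^{-1}w_p)\le C+\delta(w_p)$. By the Claim, the chain continues to $w_{p+1}$, or to column $a^*$, with
$$c^*\le C+\delta(w_p)+4\lambda.$$

There are at most $32\lambda^2$ jumps. Throughout the induction, the bound on $c^*$ is therefore at most
$$5D+2+\lambda^3+128\lambda^3\le6D.$$
So the chain reaches column $a^*$ in a row at most $b^*$. This proves $(\star)$ and Proposition 7. ∎

## 5. Proof of the theorem

We show that $z_0\to_{52D}z$ for some cell $z$ ending after $n$.

Suppose that $i$ is a checkpoint and that the type 0 member of $\{z_i,z_{i+1}\}$ is reached from $z_0$ at cost $52D$. This holds for $i=0$. If $u_i>n$, we are done. Otherwise, form the bands of $i$.

If (5) fails, at least $K^2D^2$ cells of $\mathcal B_{18D}$ straddle some $t\ge t_0$. Apply Lemma 5 with $L=KD$ and $m=D$. Since $2KD^2\ge n$, the band $\mathcal B_{22D}$ contains a cell ending after $n$. By (B2), $\mathcal B_{22D+1}$ contains such a cell of type 0. The corresponding chain has cost at most $6D+2(22D+1)\le52D$, and we are done.

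If (5) holds, Proposition 7 gives a checkpoint $i'>i$ with $z_{i'},z_{i'+1}\in\mathcal B_{10D}$. These cells have cost zero. By Lemma 3(1), the type 0 member of this pair is reached from that of $\{z_i,z_{i+1}\}$ at cost $26D$. By transitivity, it is reached from $z_0$ at cost $52D$. We repeat the argument with $i'$. The process terminates because the positions $u_i$ increase.

Lemma 4 now gives
$$g(n-8)\le104D+12=O(n^{18/37}).\qquad\blacksquare$$

## References

1. M. Axenovich, Y. Person and S. Puzynina, *A regularity lemma and twins in words*, J. Combin. Theory Ser. A 120 (2013), 733–743. arXiv:1204.2180.
2. A. Basu and A. Ruciński, *How far are ternary words from shuffle squares?* The attributions to this paper and to Bukh follow [3].
3. J. Grytczuk, B. Pawlik and A. Ruciński, *Shuffle squares and ordered nest-free graphs*, arXiv:2503.22043.
4. X. He, E. Huang, I. Nam and R. Thaper, *Shuffle squares and reverse shuffle squares*, arXiv:2109.12455.
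5. X. He and L. Post, *Asymptotically half of binary words are shuffle squares*, arXiv:2512.12077.
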